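\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,MnSymbol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}[thm]{Problem}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand\acl{\mathrm{acl}}
\newcommand\tp{\mathrm{tp}}
\newcommand\St{\mathrm{St}}
\newcommand\RM{\mathrm{MR}}
\newcommand\Stab{\mathrm{Stab}}
\newcommand\End{\mathrm{End}}
\newcommand\Ad{\mathrm{Ad}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\ACVF{\mathrm{ACVF}}
\newcommand\ind{\downfree}
\newcommand\Oo{\mathcal{O}}
\newcommand\fo{\mathfrak{o}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fg{\mathfrak{g}}
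\newcommand\cF{\mathcal{F}}
\newcommand\cB{\mathcal{B}}
\newcommand\bS{\mathbf{S}}
\newcommand\bT{\mathbf{T}}
\newcommand\hG{\widehat{G}}
\newcommand\tG{\widetilde{G}}
\newcommand\bpi{\overline{\pi}}

\title{Metastable groups in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrushovski and Rideau-Kikuchi asked whether every group $G$ definable in a metastable theory of finite rank has a definable limit stably dominated subgroup $H$ such that $H\backslash G/H$ is internal to the value sort. They settled the Abelian case. We give a positive answer for all groups, provided the stable part of the theory has characteristic zero. No ambient field is assumed: algebraically closed valued fields and simple algebraic groups over them are recovered from the action of $G$ on its infinitesimal subgroups. It follows that definable groups have finitely many connected components. Both results apply to all groups interpretable in algebraically closed valued fields of residue characteristic zero.
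\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed valued field, with valuation ring $\Oo$, residue field $k$ and value group $\Gamma$. By the theory of elementary divisors, a matrix in $\GL_n(K)$ is determined, up to multiplication by $\GL_n(\Oo)$ on both sides, by a monotone sequence in $\Gamma^n$. The group $\GL_n(\Oo)$ is in turn controlled by $\GL_n(k)$, since all matrices with generic reduction have the same type. So $\GL_n(K)$ is assembled from a stable ingredient and a piecewise linear one, although no normal subgroup separates the two.

The metastable theories of \cite{HHM08,HR} are those in which every \emph{type} is assembled in this way: over a suitable base, it becomes stably dominated once some parameters from a sort $\Gamma$ are named. The finite rank condition (FD$_\omega$) of \cite{HR} asks, mainly, that $\Gamma$ be $o$-minimal and that the stable and $\Gamma$-internal images of each definable set have bounded dimension. The theory $\ACVF$ of algebraically closed valued fields, with all its imaginary sorts, is the basic example.

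For \emph{groups}, the role of $\GL_n(\Oo)$ is played by the limit stably dominated groups. These are directed unions of connected groups with a stably dominated generic type. The main theorem of \cite{HR} is that, under (FD$_\omega$), a definable Abelian group has such a subgroup with $\Gamma$-internal quotient. The following is proposed there as the optimal non-commutative statement.

\begin{problem}[{\cite[Problem 1.9]{HR}}]\label{Pb}
Assume (FD$_\omega$). Given a definable group $G$, can one find a definable limit stably dominated $H\leq G$ whose double coset space is $\Gamma$-internal?
\end{problem}

We solve this problem under one further hypothesis, which concerns only the stable part.

\begin{defn}
A metastable theory has \emph{characteristic zero} if every stable definable Abelian group of finite exponent is finite.
\end{defn}

\begin{thm}[cf.\ Theorem \ref{T:main}]\label{T:intro}
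Let $G$ be a group interpretable in a metastable theory of characteristic zero with (FD$_\omega$). There is a definable limit stably dominated subgroup $H\leq G$ such that $H\backslash G/H$ is $\Gamma$-internal.
\end{thm}

\begin{cor}[cf.\ Corollary \ref{C:comp}]
Such a group has a smallest definable subgroup of finite index, and a largest $\Gamma$-internal quotient.
\end{cor}

The stable sets of $\ACVF$ are internal to the residue field \cite[Lemma 2.6.2]{HHM06}. So both statements hold in $\ACVF$ in residue characteristic zero, where the second one answers \cite[Question 5.20]{HR}.

The difficulty is that the hypotheses provide neither a field nor a topology. It is not even clear at first that a non-commutative group has any non-trivial stably dominated subgroup, unless it is $\Gamma$-internal. The proof has three steps. The first is an analogue of van Dantzig's theorem on compact open subgroups, and it holds in every characteristic.

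\begin{thm}[cf.\ Theorem \ref{T:open}]
Assume (FD$_\omega$). Every definable group has a definable connected stably dominated subgroup of full stable dimension.
\end{thm}

Such subgroups will be called \emph{open}. The second step is a linearization. We let $G$ act on a very small open subgroup and its conjugates. If finitely many stably dominated subgroups of $G$ do not preserve any open one, then this action yields an algebraically closed valued field $E$, and a homomorphism from a large subgroup of $G$ onto a simple algebraic group $S(E)$ (Theorem \ref{T:lin}). The third step shows that nothing is lost in this representation: a group that does preserve an open stably dominated subgroup has the same structure as an Abelian one (Theorem \ref{T:normal}). The group $H$ is then extracted from the stabilizer of a point in a product of Bruhat--Tits buildings.

Work since \cite{HR} has mostly concerned specific valued fields. Halevi, Hasson and Peterzil \cite{HHP1,HHP2} construct infinitesimal subgroups of interpretable groups and use them to linearize the definably semisimple ones. Gismatullin, Halupczok and Macpherson \cite{GHM} treat simple groups in the field sort, and Wang \cite{Wan} treats definably amenable groups. These papers use the ambient field. In an abstract setting, Chernikov, Gannon and Krupi\'nski \cite{CGK} and Chernikov \cite{Che} study when an idempotent generically stable type comes from a subgroup. Here the types are not idempotent, and the subgroups have to be found. To our knowledge, Theorem \ref{T:intro} has not appeared in the literature even for $\ACVF$.

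Several ideas are borrowed. Obtaining scalars from the definable hull of an element comes from linearization in finite Morley rank \cite{LW}. The passage from finite breadth to a henselian valuation follows Johnson \cite{Joh}. The identification of the image is modelled on theorems of Pink \cite{Pin} and of Tits and Prasad \cite{Pra}. The definability argument in Proposition \ref{P:tame} adapts \cite[Corollary 5.13]{HR}.

Problem \ref{Pb} is not settled here when the stable part has positive characteristic. The main obstacle is that the definable hull of an element may then be finite, so that our source of scalars disappears.

\begin{example}
The subgroup $H$ takes the following forms in $\ACVF$.
\begin{enumerate}
\item If $G=K\rtimes K^\times$, then $H=K\rtimes\Oo^\times$. It is normal and $G/H=\Gamma$.
\item If $G=\SL_n(K)$, then $H=\SL_n(\Oo)$, and the double cosets form a cone in $\Gamma^{n-1}$.
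\item If $G=K^n\rtimes\SL_n(K)$, then $H=K^n\rtimes \SL_n(\Oo)$ is neither normal nor stably dominated.
\end{enumerate}
In each case $H\backslash G/H$ is a subsemigroup of a $\Gamma$-internal group. We will see that this is a general phenomenon.
\end{example}

\section{Preliminaries}

We fix a countable complete theory that eliminates imaginaries, is metastable over a densely ordered $o$-minimal sort $\Gamma$, and has (FD$_\omega$). The definitions are those of \cite[Definitions 2.13, 2.17, 2.21 and 5.6]{HR}, and our references follow the corrected arXiv version of that paper. We work in a universal domain. Definable means definable with parameters. The letter $C$ denotes a small algebraically closed set over which the objects under discussion are defined. Recall axiom (E) of metastability: every type over such a set has a global invariant extension.

\subsection{Rank and weight}

An \emph{sd type} is a global stably dominated type. We write $a\ind_C b$ if $a$ realizes, over $\acl(Cb)$, an sd type definable over $C$. Products and definable images of sd types are sd, and a $C$-definable sd type is determined by its restriction to $C$. We also use the following standard properties (see \cite{HHM08} and \cite[\S2.2]{HR}).
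\begin{itemize}
\item[(I1)] sd types commute with invariant types. So their Morley sequences are indiscernible sets. Also, if $a\ind_Cb$ and $c$ realizes an $\acl(Cb)$-invariant type over $\acl(Cb)a$, then $a\ind_Cbc$.
\item[(I2)] If $a\ind_Cb$ and $\gamma$ is a tuple from $\Gamma^{\mathrm{eq}}$, then $a\ind_Cb\gamma$.
\end{itemize}

Let $r(a/C)=\RM(\St_C(a)/C)$, and let $d(X)$ be the supremum of $r(a/C)$ over all $a\in X$ and all $C$. For definable $X$, this is the stable dimension. By \cite[proof of Lemma 5.5]{HR},
\[r(ab/C)\leq r(a/C)+r(b/Ca).\]
So $d$ is additive on products, and for a definable map $f:X\to Y$,
\begin{equation}\label{E:fib}
d(X)\leq d(Y)+\max_y d(f^{-1}(y)).
\end{equation}
If $C$ is a metastability basis, then $\tp(a/\acl(\Gamma_C(a)))$ extends to an sd type. It follows that $d(X)$ is attained by an sd type on $X$, and that sd types lift along pro-definable surjections. It also follows that a definable set $X$ has $d(X)=0$ if and only if it carries no non-realized sd type, if and only if it is almost $\Gamma$-internal. A definable \emph{group} with $d=0$ is $\Gamma$-internal \cite[Lemma 2.26]{HR}.

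\begin{lem}\label{L:weight}
Let $a_1,\dots,a_j$ be independent realizations of sd types over $C$, and let $r(b/C)\leq n$. Then $(a_i)_{i\notin I}\ind_Cb$ for some set $I$ of at most $n$ indices.
\end{lem}

\begin{proof}
Let $I$ be the set of $i$ at which the Morley rank of $\St_C(b)$ over $\St_C(a_1),\dots,\St_C(a_i)$ drops. The family $(\St_C(a_i))_{i\notin I}$ is independent from $\St_C(b)$, and it dominates $(a_i)_{i\notin I}$.
\end{proof}

\subsection{Stably dominated groups}

A \emph{group of finite rank} is a piecewise pro-definable group $G$ with $d(G)<\infty$. An \emph{sd-group} is a connected stably dominated pro-definable group of finite rank. We write $p_W$ for the generic type of an sd-group $W$, and $*$ for the convolution of types. The left stabilizer of a definable type $u$ is denoted $\Stab(u)$. In a definable group it is an intersection of definable subgroups. A \emph{difference type} is a type $s^{-1}*s$ with $s$ sd; for instance, $p_W$ is one.

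\begin{fact}[{\cite[3.4, 4.6, 4.7, 4.9, 5.1]{HR}}]\label{F:sd}
\leavevmode
\begin{enumerate}
\item An sd-group $W$ is a projective limit of definable groups.
\item There is a pro-definable homomorphism $\theta$ from $W$ onto a connected stable definable group, the \emph{top} of $W$, such that $a$ is generic in $W$ if and only if $\theta(a)$ is generic. In particular, a pro-definable subgroup of $W$ that maps onto the top is equal to $W$.
\item In an Abelian group of finite rank, every difference type $q$ has a convolution power which is the generic type of an sd-group containing $q$.
\end{enumerate}
\end{fact}

We refer to the last sentence of (2) as \emph{Nakayama's lemma}. Finitely many difference types are \emph{compatible} if they concentrate on an sd-group $W$ and on no proper relatively definable subgroup of $W$. We then say that they \emph{generate} $W$. The same words apply to sd-groups, through their generic types. In the rest of this subsection, $G$ has finite rank and $d(G)\leq n$.

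\begin{lem}\label{L:gen}
If the difference types $q_1,\dots,q_j$ on $G$ generate $W$, then $p_W=(q_1*\dots*q_j)^{*n}$, and $n$ of the $q_i$ already generate $W$.
\end{lem}

\begin{proof}
By Fact \ref{F:sd}(2) we may work in the top. There, convolving a type with $q_i$ either raises its Morley rank, or $q_i$ lies in its right stabilizer. This gives the first statement. The second holds because a strictly increasing chain of connected definable subgroups of the top has at most $n$ steps.
\end{proof}

Every element of $W$ is a product of two generics. So a group generated by compatible definable sd-groups is a finite product of them, and is definable.

\begin{lem}\label{L:join}
Let $q$ be an sd type, and let $W_g\leq G$ be sd-groups depending definably on $g\models q|C$, any finitely many of which are compatible. The group generated by $W_{g_1},\dots,W_{g_n}$ is the same for all Morley sequences $(g_i)$ of $q$ over $C$.

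If $W_g=W^g$ and $q=p_{K_1}*\dots*p_{K_j}$ for sd-groups $K_i$, this group is generated by all the $W^g$ with $g\in K_1\cdots K_j$.
\end{lem}

\begin{proof}
Among $n+1$ independent groups $W_{g_i}$ one is redundant, by Lemma \ref{L:gen}, and by indiscernibility each one is. So the group contains $W_g$ for every $g$ generic over the $g_i$. Two Morley sequences can now be compared with a third.

When $q=p_K$, the group is therefore $K$-invariant, so it contains every $W^k$ with $k\in K$. The general case follows by induction on $j$.
\end{proof}

Now let $G$ be definable. The \emph{hull} of finitely many $C$-definable types on $G$ is the intersection of all definable subgroups on which they concentrate. Parameters are allowed in these subgroups. The hull is nevertheless $\infty$-definable over $C$, because the intersection of those given by any one formula is $C$-definable.

\begin{lem}\label{L:core}
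Let $B\leq G$ be definable, let $K_1,\dots,K_j$ be sd-subgroups, and let $g_0,\dots,g_n$ be a Morley sequence of $q=p_{K_1}*\dots*p_{K_j}$. Then $\bigcap_iB^{g_i}=\bigcap_{g\in K_1\cdots K_j}B^g$.
\end{lem}

\begin{proof}
Let $B_q$ be the set of $x$ that lie in $B^g$ for $g$ generic over $x$. By Lemma \ref{L:weight}, $\bigcap_iB^{g_i}\subseteq B_q$.

Let $g$ realize $q$ over a metastability basis $C$, and let $x\in B_q$. The sd type $u$ extending $\tp(x/\acl(\Gamma_C(x)))$ concentrates on $B_q$. By (I1) and (I2), it concentrates on $B^g$. The hull of $u$ contains $x$, so $x\in B^g$. Thus $B_q\subseteq B^g$.

For $j=1$ the group $B_q$ is $K_1$-invariant, so it equals $\bigcap_{k\in K_1}B^k$. The general case follows by induction on $j$.
\end{proof}

\begin{lem}\label{L:def}
Let $K$ be a definable sd-group, and let $f_t:K\to G$ be a definable family of maps. Then the groups $\Stab((f_t)_\star p_K)$ form a definable family.
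\end{lem}

\begin{proof}
An element $g$ lies in this stabilizer if and only if $gf_t(a)=f_t(a')$ for some $a,a'$, each of which is generic over $tg$. Equivalently, the stable definable set $Z=\{(\theta(a),\theta(a')):gf_t(a)=f_t(a')\}$ has a point both of whose coordinates are generic.

We check that this is a definable condition. Let $e$ be the Morley rank of the top. Remove from $Z$ all points that lie in a fiber of rank greater than $\RM(Z)-e$ of one of the two projections. Each of these points has a non-generic coordinate. If the remainder still has rank $\RM(Z)$, then a point of maximal rank in it has both coordinates generic. Otherwise we repeat the procedure with the remainder. Morley rank is definable and bounded, so the whole procedure is definable.
\end{proof}

Difference types $q_1,\dots,q_j$ are compatible exactly when they concentrate on $\Stab((q_1*\dots*q_j)^{*n})$. So for definable families of difference types of the form $(f_t)_\star p_K$, compatibility is a definable condition, and the groups generated form a definable family.

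\subsection{Characteristic zero}

From now on, except in \S\ref{S:inv} and \S\ref{S:open}, the theory has characteristic zero. We use the Abelian case of the problem in the following form \cite[5.13, 5.16, 5.19]{HR}. In a definable Abelian group $A$, the union $A^+$ of the definable sd-subgroups is definable, $A/A^+$ is $\Gamma$-internal, and $A$ has a smallest definable subgroup $A^0$ of finite index.

\begin{lem}\label{L:tors}
Let $A$ be a definable Abelian group. Then $A$ has finite $m$-torsion for all $m$, and $A^0$ is divisible. Torsion elements lift to torsion elements along any definable surjection of definable groups.
\end{lem}

\begin{proof}
If $A$ has finite exponent, then its sd-subgroups have trivial top. So $A$ is $\Gamma$-internal, and it is finite by \cite{Str,EPR}. Applying this to $A[m]$ and $A^0/mA^0$ gives the first sentence.

Let $x$ have a power in the kernel of a definable surjection, and let $A$ be the intersection of this kernel with the center of the centralizer of $x$. For some $m$ we have $x^m\in A^0$, so $x^m=b^m$ with $b\in A^0$. Then $xb^{-1}$ is torsion.
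\end{proof}

A \emph{generating tuple} of an sd-group $W$ is a finite tuple that lies in no proper pro-definable subgroup of $W$. Any definable group containing the tuple then contains $W$.

\begin{lem}\label{L:tuple}
Every sd-group $W$ has a generating tuple of length at most $d(W)$. If $f:G\to G'$ is a definable surjection of definable groups and $W\leq G'$, then its entries can be chosen in the images of definable Abelian sd-subgroups of $G$.
\end{lem}

\begin{proof}
In the top of $W$, consider the connected components of the definable hulls of elements. They generate a definable normal subgroup, and at most $d(W)$ of them suffice. The quotient is a torsion group, so it has finite exponent by saturation. Infinite groups of finite Morley rank have infinite definable Abelian subgroups \cite{Poi}, so the quotient is finite, hence trivial. We thus obtain $x_1,\dots,x_l\in W$ such that, for every $m\geq1$, the $\theta(x_i)^m$ lie in no proper definable subgroup. Nakayama's lemma gives the first statement.

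For the second, lift $x_i$ to $G$, and let $A$ be the center of the centralizer of the lift. The group $\theta(f(A)\cap W)/\theta(f(A^+)\cap W)$ is both stable and $\Gamma$-internal, hence finite. So some element of $f(A^+)\cap W$ has image $\theta(x_i)^m$, for some $m\geq1$.
\end{proof}

\subsection{Algebraic groups over valued fields}

Let $E$ be an algebraically closed non-trivially valued field of residue characteristic zero, with valuation ring $\Oo$ and residue field $k$. Let $S$ be an adjoint simple Chevalley group, with Lie algebra $\fg$, maximal torus $T$ and root subgroups $U_\alpha$. Let $o$ be the base point of $S(E)/S(\Oo)$. A subgroup of $S(E)$ has \emph{finite type} if its $\Oo$-span in $\End(\fg)$ is finitely generated.

\begin{fact}\label{F:BT}
\leavevmode
\begin{enumerate}
\item (Cartan decomposition) Each $S(\Oo)$-orbit in $S(E)/S(\Oo)$ contains $t\cdot o$ for a unique dominant $t\in T(E)/T(\Oo)$.
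\item The stabilizer of $o$ and $t\cdot o$ is generated by $T(\Oo)$ and its intersections with the $U_\alpha$. If $t\cdot o\neq o$, its reduction lies in a proper parabolic subgroup of $S(k)$.
\item Every bounded subset of $S(E)$ lies in a finite product of bounded subgroups of the $U_\alpha$.
\item A subgroup of finite type fixes a point. If it is non-trivial, it fixes a point at which its reduction is non-trivial.
\item For each bounded $\Sigma\subseteq S(E)$ there is a bounded $\Sigma'$ with the following property. A subgroup of finite type contained in $\Sigma$ fixes a point of $\Sigma'\cdot o$, and it fixes two such points if it has two fixed points at all.
\end{enumerate}
\end{fact}

Statements (1)--(3) are classical, see \cite{BT}. For (4) and (5), first take $E=\mathbb{C}((t^{\mathbb R}))$. Then $S(E)/S(\Oo)$ is the whole Bruhat--Tits building, and a bounded group has a non-empty closed convex set of fixed points, which contains the circumcenter of the orbit of $o$. This gives (5). A finitely generated group with trivial reduction at a point fixes a neighborhood of that point, so a boundary point of the fixed set gives (4). The fixed points of a group depend only on its span, which has at most $\dim(\fg)^2$ generators. So the statements are first order, and they transfer to any $E$.

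\section{Generating stably dominated groups}

\subsection{A criterion for compatibility}\label{S:inv}

Let $G$ be a definable group and let $n=d(G)$.

\begin{lem}\label{L:stab}
Let $C$ be a metastability basis, $q$ a $C$-definable difference type on $G$, and $x\in G$. Assume that $a\ind_Cax$ for $a\models q|\acl(Cx)$. Then $q$ concentrates on $\Stab(u)$, where $u$ is the sd type extending $\tp(x/\acl(\Gamma_C(x)))$.
\end{lem}

\begin{proof}
Let $C'=\acl(\Gamma_C(x))$. By (I2), $a$ is independent from $x$, and from $ax$, over $C'$. By symmetry, $ax$ realizes over $\acl(C'a)$ both the translate $au$ and the sd type extending $\tp(ax/C')$. So $au$ does not depend on $a$.

Write $q=s^{-1}*s$, and let $B\supseteq\Stab(u)$ be a definable group. We have just seen that $b^{-1}b'\in cB$ for a fixed $c$, whenever $b,b'$ are independent generic realizations of $s$. Then $b'B=bcB$ does not depend on $b'$. Hence $b'B=bB$ and $c\in B$.
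\end{proof}

\begin{prop}\label{P:hull}
Let $G$ act definably on a definable set, and let $y$ be a point with trivial stabilizer. Let $q_1,\dots,q_j$ be $C$-definable difference types on $G$ such that $a\ind_Cay$ whenever $a\models q_i|\acl(Cy)$. Then the $q_i$ are compatible.
\end{prop}

\begin{proof}
Fix $a_i\models q_i|\acl(Cy)$. By (E) and (I1), we may enlarge $C$ to a metastability basis without losing any of the independences. Let $L=\bigcap_\alpha L_\alpha$ be the hull of the $q_i$, with $L_\alpha$ definable over $C$. Let $e$ be the family of the codes of the orbits $L_\alpha y$. It is definable over $Cy$, and also over each $C\cup\{a_iy\}$.

By (E), let $y_0$ realize an invariant extension of $\tp(y/\acl(Ce))$ over $\acl(Cya_1\dots a_j)$. Then $y=xy_0$ for a unique $x$, which lies in $L$. By (I1), $a_i$ is independent from $(y,y_0)$ and from $(a_iy,y_0)$, hence from $x$ and from $a_ix$.

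Lemma \ref{L:stab} gives an sd type $u$ on $L$ such that all the $q_i$ concentrate on $\Stab(u)$. This stabilizer is an intersection of definable groups, so it contains $L$. Hence $L$ is an sd-group with generic type $u$.
\end{proof}

\begin{cor}\label{C:comp3}
Any finitely many difference types are compatible in each of the following groups.
\begin{enumerate}
\item The stabilizer of an sd type on $G$; in particular, an sd-subgroup of $G$.
\item The group $N_G(W)/C_G(W)$, for a definable sd-subgroup $W\leq G$.
\item The group $G$ itself, if $G/A$ is an sd-group and $A$ is the union of a definable directed family $(A_s)$ of normal sd-subgroups.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), let $y$ realize the type. In (2), let $y$ be generic in $W^{n+1}$. An element of $G$ that centralizes $y$ is independent from one of its coordinates by Lemma \ref{L:weight}, so it centralizes $W$.

In (3), let $a$ realize one of the types. Choose $y_1\in G$ with generic image in $G/A$, such that $a\ind_Cy_1$. The image of $ay_1$ is also generic over $a$, so it has a lift $y_2$ with $a\ind_Cy_2$. Write $ay_1=y_2c$ with $c\in A$. By \cite[Corollary 2.45]{HR}, the family has a cofinal definable type. Let $s$ realize it over all these elements, and let $z$ be generic in $A_s$. Then $c\in A_s$, so $(s,z)$ and $(s,cz)$ realize the same definable type. By (I1), $a$ is independent from $y=y_1z$ and from $ay=y_2(cz)$.
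\end{proof}

\subsection{Open subgroups}\label{S:open}

\begin{lem}\label{L:large}
Let $G$ be a group of finite rank and let $n=d(G)$.
\begin{enumerate}
\item If $A,A'\leq G$ are pro-definable and $d(A')=n$, then $d(A\cap A')=d(A)$.
\item If $u$ is an sd type of rank $n$ on $G$, then $d(\Stab(u))=n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a\in A$ and $a'\in A'$ be independent realizations of sd types of maximal rank, and let $b=aa'$. By subadditivity, $r(a'/Cb)\geq d(A)$. Choose a conjugate $a''$ of $a'$ over $Cb$ whose stable part is independent from $a'$. Then $a''a'^{-1}\in A\cap A'$, and this element has rank at least $d(A)$ over $Cba'$.

(2) Let $z=(z_0,\dots,z_{2n})$ be a Morley sequence of $u$, and let $w=(z_0^{-1}z_i)_{i\geq1}$. We have $r(z/C)=(2n+1)n$ and $r(w/C)\leq 2n\cdot n$, so $r(z/Cw)\geq n$. Choose a conjugate $z'$ of $z$ over $Cw$ whose stable part is independent from $z$. Then $z'=gz$ for some $g$, and $r(g/Cz)\geq n$. By Lemma \ref{L:weight}, there is an $i$ such that both $z_i$ and $z_i'=gz_i$ are generic over $g$. So $gu=u$.
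\end{proof}

A definable subgroup $B$ of a definable group $G$ is \emph{open} if $d(B)=d(G)$. By the lemma, finite intersections of open subgroups are open, and an open subgroup meets any definable subgroup in an open subgroup of the latter.

\begin{thm}\label{T:open}
Every definable group $G$ has an open definable sd-subgroup.
\end{thm}

\begin{proof}
Let $n=d(G)$. By Lemma \ref{L:large}, there is an sd type $s$ of rank $n$ on the stabilizer of an sd type. By Corollary \ref{C:comp3}, $s^{-1}*s$ generates an sd-group $W$. If $a,b\in G$ are independent of rank $n$, then $2n\leq r(ab/C)+n$, so $ab$ has rank $n$. Hence $p_W$ has rank $n$, and so does the top of $W$. Such a group is definable by \cite[Corollary 4.16]{HR}.
\end{proof}

\subsection{Tame groups}

Call a definable group \emph{tame} if any finitely many definable sd-subgroups of it are compatible.

\begin{prop}\label{P:tame}
Let $G$ be tame, and let $H$ be the union of its sd-subgroups. Then $H$ is a definable normal limit stably dominated subgroup, and $G/H$ is $\Gamma$-internal. Every difference type on $G$ generates an sd-subgroup.
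\end{prop}

\begin{proof}
By Lemma \ref{L:tuple}, every sd-subgroup of $G$ is contained in a definable one.

\begin{claim}
Any small family of sd-subgroups is contained in a definable sd-subgroup.
\end{claim}

\begin{proof}
We may assume that the family is directed. The conditions $a\ind_Cax$, for $a$ generic over $x$ in a member of the family, form a partial type in $x$. Finitely many of them are satisfied by a generic element of a large member. By Lemma \ref{L:stab}, the family stabilizes an sd type $u$. Repeating the argument with $x\in\Stab(u)$, we find an sd type $u'$ on $\Stab(u)$ that is stabilized by the family. By Corollary \ref{C:comp3}, $u'*u'^{-1}$ generates an sd-group, and this group contains the family.
\end{proof}

Let $G$ be defined over a countable $C$. Apply the claim to all sd-subgroups definable over an $\aleph_1$-saturated model. We get a definable sd-group $S_t$, with top $\theta_t:S_t\to\overline S_t$, such that every definable sd-subgroup lies in $S_{t'}$ for some $t'\models q:=\tp(t/C)$. So $H=\bigcup_{t'\models q}S_{t'}$ is limit stably dominated. It is clearly normal.

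Choose $\psi\in q$ such that, for all $t'\in\psi$, the map $\theta_{t'}$ is a homomorphism from a subgroup $S_{t'}$ onto a group $\overline S_{t'}$ of finite Morley rank. Let $Q$ be the definable set of those $t'\in\psi$ such that, for all $s\in\psi$,
\[\RM(\theta_{t'}(S_{t'}\cap S_s))=\RM(\overline S_{t'})\quad\Longrightarrow\quad S_{t'}\subseteq S_s.\]
By Nakayama's lemma, $q$ concentrates on $Q$. Let $t'\in Q$. By Lemma \ref{L:tuple}, finitely many sd-subgroups of $S_{t'}$ have images that generate the connected component of $\overline S_{t'}$. They lie in some $S_s$ with $s\models q$, so $S_{t'}\subseteq S_s$. Thus $H=\bigcup_{t'\in Q}S_{t'}$ is definable.

By Lemma \ref{L:tuple} again, $G/H$ has no non-trivial sd-subgroup. So $d(G/H)=0$ by Theorem \ref{T:open}. Finally, a difference type concentrates on $H$. An infinite Morley sequence of it lies in a single $S_{t'}$, hence so does the type itself, by Lemma \ref{L:weight}. Corollary \ref{C:comp3} now applies.
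\end{proof}

\section{Linear representations}\label{S:lin}

Let $G$ be a group definable over an $\aleph_1$-saturated model $M$, and let $n=d(G)$. A \emph{word} is a finite sequence $w=(K_1,\dots,K_j)$ of $M$-definable sd-subgroups of $G$. We set
\[B_w=K_1\cdots K_j,\qquad p_w=p_{K_1}*\dots*p_{K_j},\qquad \hG=\bigcup_wB_w.\]
Then $\hG$ is a group of finite rank, normalized by $G(M)$. A subset of $\hG$ is \emph{bounded} if it lies in some $B_w$.

\begin{lem}\label{L:sat}
Let $K_1,K_2,\dots$ be $G(M)$-conjugates of finitely many $M$-definable sd-subgroups. There are words $w$ and $w_j$ such that $p_w=p_{K_1}*\dots*p_{K_j}*p_{w_j}$ for all $j$.
\end{lem}

\begin{proof}
Consider any convolution of generic types of conjugates of the given groups. By Lemma \ref{L:weight}, it does not change if all but $n$ of the factors are replaced by suitable constants. Moving these constants to the right, we see that it is a right translate of a convolution of at most $n$ generic types of conjugates. So all these types lie in finitely many definable families.

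Let $P_j=p_{K_1}*\dots*p_{K_j}$. By saturation, these families contain $M$-definable types $q$ and $q_j$ with $q=P_j*q_j$ for all $j$. Then $q*q^{-1}=P_j*q_j*q_j^{-1}*P_j^{-1}$. The translations cancel in $q*q^{-1}$ and in $q_j*q_j^{-1}$, so both types are of the form $p_w$.
\end{proof}

\subsection{Infinitesimal subgroups}

\begin{lem}\label{L:N}
There is an open definable sd-subgroup $N\leq G$ whose $\hG$-conjugates normalize each other. Let $V$ be the group they generate, and let $V^-$ be their intersection. Then $V/V^-$ is nilpotent of class at most $n$.
\end{lem}

\begin{proof}
Let $K$ be an open $M$-definable sd-subgroup, and let $\mu=\bigcap_{g\in\hG}K^g$. By Lemma \ref{L:core}, each group $\bigcap_{g\in B_w}K^g$ is an intersection of $n+1$ conjugates of $K$. By compactness, $\mu$ contains such an intersection, which is open. So $\mu$ contains an open definable sd-subgroup. Let $N$ be its normal closure in $K$. It is a definable sd-group by Corollary \ref{C:comp3} and Lemma \ref{L:join}, and it lies in $\mu$. For $g\in\hG$, the group $N^g$ is normal in $K^g$, which contains $\mu$. This proves the first statement.

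Let $N^w$ be generated by the $N^g$ with $g\in B_w$. Cut a Morley sequence of $p_w$ into $n+1$ blocks of length $n$. By Lemma \ref{L:join}, $N^w$ is the product of the normal subgroups $N^g$ as $g$ runs through any one block. Hence the $(n+1)$-st term of the lower central series of $N^w$ is generated by groups $[N^{g_0},\dots,N^{g_n}]$, with one $g_i$ from each block. These lie in $\bigcap_iN^{g_i}$, which is $\bigcap_{g\in B_w}N^g$ by Lemma \ref{L:core}. The class bound does not depend on $w$, and $V$ is the directed union of the $N^w$.
\end{proof}

We keep the notation $N$, $N^w$, $V$ and $V^-$.

\subsection{Rings of scalars}

A \emph{ring of scalars} is a commutative pro-definable ring $\fo$ whose additive group is an sd-group, and has no proper pro-definable subgroup containing $1$. So pro-definable subgroups of finitely generated pro-definable $\fo$-modules are submodules. A module has \emph{breadth} at most $m$ if, among any $m+1$ elements, one lies in the submodule generated by the others. By Lemma \ref{L:gen}, $\fo^j$ has finite breadth.

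\begin{lem}\label{L:hens}
Let $\fo$ be a ring of scalars.
\begin{enumerate}
\item There is a relatively definable ideal $J$, contained in the Jacobson radical, such that $\fo/J$ is stable and an element of $\fo^j$ is generic as soon as its image modulo $J$ is.
\item $\fo$ is a finite product of henselian local rings with algebraically closed residue fields of characteristic zero.
\item For a prime $\fp$, let $\Omega_\fp$ be the algebraic closure of the fraction field of $\fo/\fp$. The integral closure of $\fo/\fp$ in $\Omega_\fp$ is a valuation ring.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $J=\{x:\fo x\subseteq\ker\theta\}$. By Lemma \ref{L:weight}, $J$ is the kernel of $x\mapsto(\theta(a_ix))_i$ for finitely many independent generics $a_i$. So $\fo/J$ is stable. Elements of $1+J$ are units by Nakayama's lemma.

(2) The ring $\fo/J$ has finite Morley rank, so it is Artinian \cite{CR}. Its residue fields are connected, hence infinite. So they are algebraically closed, of characteristic zero.

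Let $A=\fo[t]/(f)$ with $f$ monic. We must show that idempotents lift from $A/JA$. The generic element of $A$ is a unit, so $A^\times$ is an sd-group. The argument of (1) shows that every relatively definable additive subgroup of $A$ contains a relatively definable ideal $I$, so $A$ is the limit of the rings $A/I$. The image of $1+JA$ in $A/I$ has no $2$-torsion, and it is an intersection of definable Abelian groups. By compactness, these groups can be taken without $2$-torsion, and then they are uniquely $2$-divisible by Lemma \ref{L:tors}. So $1+JA$ is $2$-divisible. Now if $e$ is idempotent modulo $JA$, write $(1-2e)^2=v^2$ with $v\in1+JA$. Then $(1-(1-2e)v^{-1})/2$ is an idempotent lifting $e$.

(3) The integral closure is local by (2). By finite breadth, every element of $\Omega_\fp$ is a root of a polynomial over $\fo$ with a unit coefficient. So either the element or its inverse is integral \cite[Theorem 67]{Kap}.
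\end{proof}

The argument in (2) also shows that, if $\fo$ is a domain and $y$ is integral over it, then $\fo[y]^\times$ is an sd-group.

\begin{lem}\label{L:int}
Let $\fo$ be local, with maximal ideal $\fm$. Let $R$ be an $\fo$-algebra of breadth at most $m$, and let $\rho\in R$.
\begin{enumerate}
\item If $\rho$ is integral over $\fo$, it is a root of a monic polynomial of degree $m$.
\item If not, there is a non-zero idempotent $e\in\fo[\rho]$ with $e=e\rho h(\rho)$ for some $h\in\fm[t]$.
\end{enumerate}
In particular, elements of the Jacobson radical of $R$ are integral.
\end{lem}

\begin{proof}
In case (1), $\fo[\rho]/\fm\fo[\rho]$ has dimension at most $m$, so $1,\dots,\rho^{m-1}$ span $\fo[\rho]$. In case (2), $\rho$ is a root of a polynomial with a unit coefficient. By Hensel's lemma, this polynomial is, up to a unit, the product of a monic polynomial and some $1-th(t)$ with $h\in\fm[t]$. The two factors are comaximal, so they split $\fo[\rho]$ as a product.
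\end{proof}

If $\fp$ is pro-definable, then finitely generated $\fo$-submodules of $\Omega_\fp$ are pro-definable, and $\fo$-linear maps between such modules are pro-definable. A \emph{representation} is a homomorphism $\rho:\hG\to\GL_l(\Omega_\fp)$, with $\fp$ pro-definable, that maps each $B_w$ pro-definably into a finitely generated $\fo$-module.

For an sd type $q$ on a bounded set, let $A(q)$ be the $\fo$-span of the $\rho(g)$ with $g\models q|C$. By finite breadth and indiscernibility, as in Lemma \ref{L:join}, it is spanned by any sufficiently long Morley sequence. We have $A(q*q')=A(q)A(q')$. If $K$ is an sd-group, then $A(p_K)$ is invariant under $\rho(K)$, so it is the span of $\rho(K)$. Together with Lemma \ref{L:sat}, this gives:
\begin{itemize}
\item[(S1)] The span of $\rho(B_w)$ is finitely generated. The span of a bounded sd-group is a finite $\fo$-algebra.
\item[(S2)] Countably many $G(M)$-conjugates of finitely many $M$-definable sd-groups generate a group whose image lies in a finitely generated $\fo$-module.
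\end{itemize}

\subsection{Algebraic quotients}

\begin{defn}
An \emph{algebraic quotient} of $\hG$ is a surjective representation $\pi:\hG\to S(E)\subseteq\GL(\fg)$ of the following kind. The group $S$ is adjoint simple. The field $E$ is algebraically closed, and it is the fraction field of a ring of scalars $\fo$. The integral closure $\Oo$ of $\fo$ is a non-trivial valuation ring, and $\sigma\Oo\subseteq\fo$ for some $\sigma\neq0$.
\end{defn}

We say that $g\in\hG$ is \emph{integral} for a representation if all its eigenvalues are integral.

\begin{thm}\label{T:lin}
Let $\Phi=\Phi^{-1}$ be a finite subset of $\hG$. One of the following holds.
\begin{enumerate}
\item Each $N^w$ lies in a $\Phi$-invariant group generated by finitely many $\hG$-conjugates of $N$.
\item There is an algebraic quotient $\pi$, trivial on the centralizer of $V$, such that some element $g$ of the group generated by $\Phi$ is not integral for $\pi$.
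\end{enumerate}
\end{thm}

\begin{proof}
Assume that (1) fails. For an sd-group $Y$ on which $\Phi$ acts, let $Y_j$ be generated by the images of $Y$ under products of at most $j$ elements of $\Phi$. Call $Y$ \emph{unbounded} if the sequence $(Y_j)$ is not eventually constant.

\begin{claim}
Some $\hG$-invariant Abelian section $X$ of $V$ is a group of finite rank and contains an unbounded sd-group.
\end{claim}

\begin{proof}
Let $Z_0=V^-$ and $Z_{i+1}=\{x\in V:[x,V]\subseteq Z_i\}$, so that $Z_n=V$. By induction, $Z_i$ is a small intersection of normal subgroups of $V$, each of which meets every $N^w$ in a definable set. So $Z_{i+1}/Z_i$ is a group of finite rank.

Suppose that none of these sections contains an unbounded sd-group. We show, by induction on $i$, that $(Y_jV^-)_j$ is eventually constant for every sd-group $Y\leq Z_i\cap N^w$. Let $Y\leq Z_{i+1}$. For some $j$ we have $Y_{j+1}=Y_j(Y_{j+1}\cap Z_i)$. Consider the image of $Y_{j+1}\cap Z_i$ in the top of $Y_{j+1}$, and lift the generic type of its connected component. By Corollary \ref{C:comp3}, the corresponding difference type generates an sd-group $Y'\leq Y_{j+1}\cap Z_i$. By Nakayama's lemma, $Y_j$ and $Y'$ generate $Y_{j+1}$. By induction, $Y'_lV^-$ is invariant for some $l$. Then $Y_j$, $Y'_l$ and $V^-$ generate an invariant subgroup of $Y_{j+l+1}V^-$, as required.

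Taking $Y=N^w$, which contains $V^-$, we obtain (1). This is a contradiction.
\end{proof}

\begin{claim}\label{Cl:R}
There are a local ring of scalars $\fo$, an $\fo$-algebra $R$ of finite breadth, and a homomorphism $\hG\to R^\times$ with the following properties. Its image spans $R$, and it is trivial on the centralizer of $V$. Finitely generated submodules of $R$ are pro-definable, and each $B_w$ maps pro-definably into one of them. Some $g$ in the group generated by $\Phi$ is not integral over $\fo$.
\end{claim}

\begin{proof}
We write $X$ additively. For a tuple $y$ in a projective limit of definable groups, let $\langle y\rangle$ be the intersection of the relatively definable subgroups containing $y$. This is a pro-definable group. Its formation commutes with pro-definable homomorphisms, and two such homomorphisms that agree at $y$ agree on $\langle y\rangle$.

Let $Y\leq X$ be unbounded, with generating tuple $x\in X^l$. Let $W_w\leq X^l$ be generated by the $(h-1)x$ with $h\in B_w$, and let $X'=\bigcup_wW_w$. For an sd-group $K$, the differences of generic elements of $Kx$ generate a $K$-invariant sd-group, by Fact \ref{F:sd}(3). The coset of this group that contains the generic elements of $Kx$ is also $K$-invariant, so it contains $x$. By induction on $w$ and Lemma \ref{L:join}, each $W_w$ is therefore an sd-group.

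If $\rho\in\mathbb Z[\hG]$ kills $x$, then it kills $\langle x\rangle$. So $\lambda\in\langle x\rangle$ acts on $X'$ by
\[\lambda\cdot(\rho x)=\rho\lambda\qquad(\rho\text{ in the augmentation ideal}).\]
This action commutes with $\hG$ and is pro-definable on each $W_w$. The element $x$ acts as the identity, and $\langle x\rangle\cdot y=\langle y\rangle$ for all $y\in X'$. Let $\fo$ be the image of $\langle x\rangle$ in $\End(X')$. Evaluation at the tuple $\overline y$ formed by generating tuples of all the $W_w$ identifies $\fo$ with $\langle\overline y\rangle$. An element $\mu\in\fo$ maps $\langle\overline y\rangle$ onto $\langle\mu\overline y\rangle\subseteq\langle\overline y\rangle$, so $\fo$ is a ring. It is commutative because $\lambda\mapsto\lambda\mu\overline y$ and $\lambda\mapsto\mu\lambda\overline y$ agree at $1$.

Let $W=W_w$, with generating tuple $(y_i)$. Then $W=\sum_i\fo y_i$. Let $\fo_W$ be the image of $\fo$ in $\End(W)$. Lifting the generic type of $W$ and using Fact \ref{F:sd}(3), we find an sd-group $A\leq\fo_W$ with $W=\sum_iAy_i$. By the determinant trick, $1$ lies in the ideal generated by $A$. So it lies in an sd-group $\sum_jA\mu_j$, which must then be all of $\fo_W$. Hence $\fo$ is a projective limit of sd-groups of bounded rank. The limit of their generic types is orthogonal to $\Gamma$, so $\fo$ is an sd-group \cite[Proposition 2.15]{HR}. A pro-definable subgroup containing $1$ maps onto the top, since $\fo=\langle1\rangle$. Thus $\fo$ is a ring of scalars.

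Let $R\subseteq\End(X')$ be the $\fo$-algebra spanned by $\hG$, and let $m=(ln)^2$. Take $\rho_0,\dots,\rho_m\in R$. Evaluate them at a generating tuple of $W_w$, of length at most $ln$, and apply Lemma \ref{L:gen}. We find that one $\rho_i$ agrees on $W_w$ with an $\fo$-linear combination of the others. One index $i$ works for cofinally many $w$, and by compactness so does one choice of coefficients. So $R$ has breadth at most $m$. Linear relations in $R$ are pro-definable conditions, and the argument for (S1) shows that $B_w$ has finitely generated span.

Suppose that the subalgebra generated by $\Phi$ is finite over $\fo$. Then the $(h-1)x$, for $h\in\Phi$, generate an invariant submodule of $(Y_j)^l$ for some $j$. The group generated by $Y$ and the projections of this submodule is invariant and lies in $Y_j$, so $Y$ is not unbounded. Hence the subalgebra is not finite.

By Lemma \ref{L:hens}, we may pass to a local factor of $\fo$ over which this remains true. By the breadth bound, $R$ satisfies the standard identity of degree $m+1$. Shirshov's theorem says that a finitely generated algebra with a polynomial identity, in which all words in the generators are integral, is finite \cite[\S4.2]{Row}. This gives $g$.
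\end{proof}

\begin{claim}\label{Cl:rep}
There is a representation, trivial on the centralizer of $V$, for which $g$ is not integral.
\end{claim}

\begin{proof}
Let $e$ be the idempotent given by Lemma \ref{L:int} for $g$, and let $L$ be a simple $R$-module with $eL\neq0$. Its annihilator $\fp$ in $\fo$ is prime. By finite breadth, $L$ has finite dimension over the fraction field of $\fo/\fp$. An eigenvalue $\alpha$ of $g$ on $eL$ satisfies $\alpha h(\alpha)=1$, so it is not integral. It remains to show that $\fp$ is pro-definable.

By finite breadth, $R$ has finitely many simple modules up to isomorphism. By the density theorem, for each $\sigma\notin\fp$ there is $r_\sigma\in R$ that acts as $\sigma^{-1}$ on $L$ and as $0$ on the other simple modules. The image of $R$ in $\End(L)$ contains all the scalars, and it is a small union of finitely generated modules. So some small set $\Sigma\subseteq\fo\setminus\fp$ has cofinal valuations in $\Omega_\fp$.

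If $\lambda\in\fp$, then every $\lambda r_\sigma$ lies in the Jacobson radical, so it is integral. Conversely, if $\lambda r_\sigma$ is integral for all $\sigma\in\Sigma$, then $\lambda\in\fp$. By Lemma \ref{L:int}(1), this is a pro-definable condition.
\end{proof}

Replace $\fo$ by $\fo/\fp$. Among all representations as in Claim \ref{Cl:rep}, over all pro-definable primes of $\fo$, choose one whose image has a Zariski closure of minimal dimension.

\begin{claim}
We may assume that this representation is $\pi:\hG\to S(\Omega)\subseteq\GL(\fg)$, where $S$ is adjoint simple, $\Omega$ is the algebraic closure of the fraction field of $\fo$, the image is Zariski dense, and the valuations of the eigenvalues have no lower bound.
\end{claim}

\begin{proof}
The Zariski closure of the image of a representation is connected, because $\hG$ is generated by sd-groups. By (S1), the characters of this closure take unit values on $\hG$. So $g$ is not integral in the adjoint representation of one of its simple quotients. Hence we may assume that the representation $\rho$ is adjoint, with dense image in a simple group $S$.

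Let $t$ be the trace of $\rho$, and let $\Delta$ be the convex subgroup generated by the negative valuations of the values of $t$. Let $\Oo_\Delta$ be the corresponding coarsened valuation ring, and let $\fp$ be its center in $\fo$. The residue field of $\Oo_\Delta$ is $\Omega_\fp$. By (S1), $\Delta$ has a small cofinal subset. We may take it to consist of the valuations of a set $\Sigma\subseteq\fo\setminus\fp$, since every non-zero integral element of $\Omega_\fp$ divides a non-zero element of $\fo/\fp$. Now $\lambda\in\fp$ if and only if $\lambda/\sigma$ is integral for all $\sigma\in\Sigma$. So $\fp$ is pro-definable.

Let $\overline t:\hG\to\Omega_\fp$ be the reduction of $t$. A linear or polynomial relation among the translates of $t$ can be rescaled and reduced, which gives a non-trivial relation among the translates of $\overline t$. So the right translates of $\overline t$ span a finite-dimensional representation $\rho'$, whose image has a Zariski closure of dimension at most $\dim S$.

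The eigenvalues $\alpha_i$ of $\rho(h)$ are units of $\Oo_\Delta$, and $\overline t(h^j)=\sum_i\overline\alpha_i^{\,j}$. Since the characteristic is zero, each $\overline\alpha_i$ is an eigenvalue of $\rho'(h)$. So $g$ is not integral for $\rho'$, and the valuations of the eigenvalues of $\rho'$ have no lower bound in $\Delta$.

Pass once more to a simple quotient in which $g$ is not integral. By minimality of the dimension, the quotient map is an isogeny, so the eigenvalues remain unbounded. Finally, replace $\fo$ by $\fo/\fp$.
\end{proof}

Let $E$ be the fraction field of $\fo$, let $\Oo$ be its valuation ring, and let $v$ be the valuation. The value group has a small cofinal subset, and $E$ has breadth at most some $m$ as an $\fo$-module.

\begin{claim}
We have $\sigma\Oo\subseteq\fo$ for some $\sigma\neq0$.
\end{claim}

\begin{proof}
Let $Q=\Oo/\fo$, and let $\sigma,\tau$ range over $\fo\setminus\{0\}$. For $x\in\Oo$, the condition $x-a\in\sigma\Oo$ on $a\in\fo$ is pro-definable, by Lemma \ref{L:int}(1). By compactness, $\bigcap_\sigma\sigma Q=0$.

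Suppose that no $\sigma$ kills the torsion module $Q$. Start from $\sigma_0=\tau_0=1$, and make the following choices in turn: $x_i\in\sigma_iQ$ with $\tau_ix_i\neq0$; a multiple $\sigma_{i+1}$ of $\sigma_i$ with $\tau_ix_i\notin\sigma_{i+1}Q$; and a multiple $\tau_{i+1}$ of $\tau_i$ that kills $x_i$. Multiplying by $\tau_i$, we see that $x_i$ is not in the span of the other $x_j$. This contradicts the breadth bound.
\end{proof}

So $\Oo$ is pro-definable. Its maximal ideal is pro-definable too: by Hensel's lemma, it consists of the roots in $E$ of monic polynomials of degree at most $m$ whose other coefficients lie in $\fm$.

\begin{claim}
The field $E$ is algebraically closed.
\end{claim}

\begin{proof}
By Lemma \ref{L:hens}, $E$ is henselian, with algebraically closed residue field of characteristic zero. So it suffices to show that $v(E^\times)$ is divisible.

Choose an $M$-definable sd-group $K$ with $\pi(K)\neq1$. Some $E$-coordinate of some entry of $\pi$ is generically non-constant on $K$, and the differences of its values generate a non-zero $\fo$-submodule of $E$. So $\Oo$ is contained in the image of a definable set under a pro-definable map. The relations $v(x)\leq v(y)$ and $v(x)<v(y)$ are both pro-definable. It follows that, for $a>0$, the interval $[0,a)$ of $v(E^\times)$, with addition modulo $a$, is a definable group $D_a$. Being linearly ordered, it carries no non-realized sd type. So it is $\Gamma$-internal, and by \cite{EPR} it is definably isomorphic to a group in some $\Gamma^j$.

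Let $b>0$. Some $h\in\hG$ has an eigenvalue of valuation less than $-b$, and by (S2) the powers of $\pi(h)$ are bounded. So there is $a$ with $jb<a$ for all integers $j$. The $o$-minimal Euler characteristic $\chi$ is bounded on the definable family of subsets $[0,x)$ of $D_a$. Since $\chi([0,jb))=j\chi([0,b))$, we get $\chi(D_b)=0$. By \cite{Str}, $D_b$ has an element of order $\ell$, for every prime $\ell$. Hence $b$ is divisible by $\ell$.
\end{proof}

It remains to prove that $\Pi:=\pi(\hG)$ is all of $S(E)$. For an ideal $I$ of $\Oo$ or of $\fo$, let $S(I)$ denote the corresponding congruence subgroup. We first note:
\begin{itemize}
\item[($\dagger$)] In every non-trivial irreducible representation $L$ of $S$, the $\Oo$-span of $\Pi$ is $\End(L)$.
\end{itemize}
Indeed, this span is an unbounded ring, and by Burnside's theorem it contains $\sigma\End(L(\Oo))$ for some $\sigma\neq0$.

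\begin{claim}
For every $\sigma\neq0$, the group $\Pi\cap S(\sigma\Oo)$ contains a non-trivial pro-definable subgroup.
\end{claim}

\begin{proof}
The group $\Pi$ has finite positive rank. By Lemma \ref{L:large}, it has a bounded pro-definable subgroup $A$ such that all finite intersections of conjugates of $A$ are non-trivial.

Under conjugation, $\End(\fg)$ is the sum of the scalars and of non-trivial irreducible representations. Given $\tau\neq0$, use ($\dagger$) to find a finite $F\subseteq\Pi$ whose $\Oo$-span contains the scalar $\tau^{-1}$ in each of these representations. If $hxh^{-1}\in A$ for all $h\in F$, then the non-scalar part of $x$ lies in $\tau\Sigma$, where $\Sigma$ is a bounded set that does not depend on $\tau$. Now $x$ and $x^{-1}$ are bounded and preserve the Lie bracket. So the scalar part $c$ of $x$ is bounded away from $0$, and $c^2-c$ tends to $0$ with $\tau$. Thus $x\in S(\sigma\Oo)$ when $\tau$ is small enough.
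\end{proof}

\begin{claim}
The group $\Pi$ contains $S(\sigma\Oo)$ for some $\sigma\neq0$.
\end{claim}

\begin{proof}
Choose $h_1,\dots,h_l\in\Pi$ and $\sigma_0\neq0$ such that the $\fo$-span of the $h_i$ contains $\sigma_0\End(\fg(\Oo))$, and $h_i^{\pm1}\in\sigma_0^{-1}\End(\fg(\Oo))$. By the previous claim, there is a non-trivial pro-definable $A\leq\Pi$ as close to $1$ as we like. Take $x\in A\setminus\{1\}$, and let $y$ be an entry of $x-1$ of minimal valuation. Replace $A$ by $A\cap S(y\Oo)$.

The image of $A$ in $S(y\Oo)/S(y^2\Oo)=\fg\otimes y\Oo/y^2\Oo$ is a pro-definable subgroup, hence an $\fo$-submodule. So the pro-definable set $Z=\prod_ih_iAh_i^{-1}\subseteq\Pi$ meets every coset of $S(\sigma_0^{-4}y^2\Oo)$ in $S(\tau\Oo)$, where $\tau=\sigma_0y$. If $y$ is small enough, then $\tau\in J$ and $\sigma_0^{-4}y^2\Oo\subseteq\tau J$, where $J$ is the (non-zero) ideal of Lemma \ref{L:hens}. Then $Z\cap S(\tau\fo)$ maps onto $S(\tau\fo)/S(\tau J)$.

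The big cell identifies this quotient map with $\fo^{\dim S}\to(\fo/J)^{\dim S}$. So all elements of $S(\tau\fo)$ with generic image have the same type, and they all lie in $Z$. Every element of $S(\tau\fo)$ is a quotient of two such elements. Hence $\Pi\supseteq S(\tau\fo)$, which contains a congruence subgroup for $\Oo$.
\end{proof}

Let $e_1$ be a highest root vector, scaled so that $\exp(\Oo e_1)\subseteq\Pi$. By ($\dagger$), the Killing pairing of $e_1$ with its $\Pi$-conjugates $e_2$ is unbounded. When the pairing is non-zero, $e_1$ and $e_2$ are opposite root vectors. So there is a homomorphism $\SL_2\to S$ under which $\exp(\lambda e_1)$ and $\exp(\lambda e_2)$ come from
\[\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\\kappa\lambda&1\end{pmatrix},\]
where $\kappa$ is a fixed multiple of the pairing. If $v(\kappa)<0$, these matrices, for $\lambda\in\Oo$, generate a group that contains $\mathrm{diag}(\kappa,\kappa^{-1})$. So $\exp(\kappa^2\Oo e_1)\subseteq\Pi$. Letting $\kappa$ vary, we get $\exp(Ee_1)\subseteq\Pi$. The $\Pi$-conjugates of this connected algebraic group generate a closed subgroup, which is normalized by the Zariski dense group $\Pi$. Hence $\Pi=S(E)$.
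\end{proof}

\begin{lem}\label{L:fin}
\leavevmode
\begin{enumerate}
\item Two algebraic quotients with the same kernel differ by an isomorphism of valued fields and an isomorphism of algebraic groups.
\item Up to this equivalence there are finitely many algebraic quotients $\pi_1,\dots,\pi_l$. The map $\bpi=(\pi_i):\hG\to\bS:=\prod_iS_i(E_i)$ is onto.
\item Every bounded subset of $\bS$ is covered by a bounded subset of $\hG$.
\end{enumerate}
\end{lem}

\begin{proof}
Quotients with distinct kernels give a surjection onto their product, because the groups $S(E)$ are simple and non-Abelian. A product of $l$ of them contains an element with $l$ independent non-algebraic residues. So $l\leq n$, which gives (2) for kernels.

A generic element of the sd-group $U_\alpha(\sigma\fo)$ lies in some pro-definable set $\bpi(B_w)$, so the whole group lies in $\bpi(B_w)^2$. By Fact \ref{F:BT}(3), this gives (3).

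In (1), the isomorphism between the targets is induced by a field isomorphism $\psi:E\to E'$ and an algebraic isomorphism \cite{BoT}. By the previous paragraph, $\psi$ is pro-definable on $\fo$. So $\psi(\fo)\cap\fo'$ is a pro-definable subgroup containing $1$, and $\psi(\fo)\supseteq\fo'$. By symmetry $\psi(\fo)=\fo'$, and so $\psi(\Oo)=\Oo'$.
\end{proof}

\section{Groups with a normal open stably dominated subgroup}

We begin with two consequences of having an open center.

\begin{lem}\label{L:center}
Let $G$ be a definable group whose center $Z$ is open.
\begin{enumerate}
\item Every element of $G/Z$ has an open centralizer.
\item No definable subgroup of $G$ maps definably onto an adjoint simple algebraic group over a stable algebraically closed field.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a\in G$. Consider the map $G/Z\times Z\to G$ given by $(xZ,z)\mapsto a^xz$. Each fiber injects into a coset of the centralizer of $aZ$. Now apply \eqref{E:fib}.

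(2) A definable subgroup also has an open center, so we may assume that $G$ itself has such a quotient. By Lemma \ref{L:tors}, a non-trivial torsion element of the quotient lifts to an element $a$ of finite order $m$. The class $a^G$ maps onto an infinite stable set, so $d(a^G)>0$. If $a'$ and $a'z$ both lie in $a^G$, with $z\in Z$, then $z^m=1$. So multiplication $a^G\times Z\to G$ has finite fibers. This contradicts \eqref{E:fib}.
\end{proof}

\begin{thm}\label{T:normal}
A definable group $G$ with a normal open definable sd-subgroup $N_0$ is tame.
\end{thm}

\begin{proof}
Let $K_1,\dots,K_m$ be definable sd-subgroups of $G$. Let $D$ be the abstract group they generate, and let $n=d(G)$. In this proof, \emph{invariant} means normalized by $D$.

For $x\in G$, let $q_{x,i}$ be the difference type associated with the type of $x^k$, for $k$ generic in $K_i$. If $q_{x,i}$ generates an sd-group, then this group is $K_i$-invariant, and so is the coset of it that contains the generic $x^k$. That coset therefore contains $x$, and the group is generated by all the commutators $[x,k]=x^{-1}x^k$ with $k\in K_i$.

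For $\overline x\in G^n$, let $W_{\overline x}$ be the group generated by all the $q_{x_j,i}$, when these are compatible. By Lemma \ref{L:def}, the invariant groups $W_{\overline x}$ form a definable family. Let $G'$ be the intersection of their normalizers. It contains $D$. Let $(A_s)$ be the family of the invariant groups $W_{\overline x}$ with $\overline x\in G'^n$. These are normal in $G'$, so the family is directed by Lemma \ref{L:gen}. Let $A=\bigcup_sA_s$ and $\overline G=G'/A$.

\begin{claim}\label{Cl:triv}
In $\overline G$, every invariant group of the form $W_{\overline x}$ is trivial.
\end{claim}

\begin{proof}
Let $\widetilde W\leq G'$ be the preimage of such a group, and lift $\overline x$ to $G'$. By Corollary \ref{C:comp3}(3), all difference types on $\widetilde W$ are compatible. So the lifted tuple gives a group $T=W_{\overline x}$ with $TA=\widetilde W$. By Lemma \ref{L:join}, the $T^k$ with $k\in\bigcup_iK_i$ generate an sd-subgroup of $TA$. A generating tuple of this subgroup lies in some $TA_s$. So $TA_s$ is invariant. By Lemma \ref{L:gen} it belongs to the family $(A_s)$, whence $T\leq A$.
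\end{proof}

Apply \S\ref{S:lin} to $\overline G$, over a model that contains all the parameters so far. Let $\Phi$ consist of generating tuples of the images of the $K_i$, together with their inverses.

\begin{claim}
Case (2) of Theorem \ref{T:lin} does not occur.
\end{claim}

\begin{proof}
Suppose that it does, with $\pi:\hG\to S(E)$. Here $\hG$ is formed in $\overline G$. Let $G_1=C_{G'}(N_0)$, and let $\overline G_1$ be its image in $\overline G$. The center of $G_1$ contains $N_0\cap G_1$, so it is open.

By Corollary \ref{C:comp3}(2), the $K_i$ are compatible modulo $G_1$. So $D\subseteq BG_1$ for some finite product $B$ of the $K_i$. If $\pi$ were trivial on $\overline G_1\cap\hG$, then the span of $\pi(D)$ would be a finite $\fo$-algebra by (S1), and all elements of $D$ would be integral. So $\pi$ is not trivial on this normal subgroup, and therefore the image of $\overline G_1\cap\hG$ in $\bS$ contains the factor $S(E)$.

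Hence there is an sd type $u$ on a bounded subset of $\overline G_1\cap\hG$ with the following properties. The map $\pi$ sends $u$ into $S(\Oo)$, and its reduction is the generic type of $S(k)$. The other algebraic quotients are trivial on $u$.

Choose $w'$ such that $B_{w'}$ contains all products of at most $12n$ realizations of $u^{\pm1}$. The elements of $B_{w'}$ that map into $S(\Oo)$ with non-trivial reduction form a pro-definable set, and none of them centralizes $V$. By compactness, there is $w$ such that none of them centralizes $N^w$.

Take a Morley sequence of $u$ of length $n^2+1$. The group it generates is integral for all algebraic quotients. By Theorem \ref{T:lin}, it normalizes some $W\supseteq N^w$ generated by conjugates of $N$. By Lemma \ref{L:gen}, $W$ is defined over a tuple from $\overline G^{\,n}$. So, by Lemma \ref{L:weight}, $u$ concentrates on the normalizer of $W$.

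By Corollary \ref{C:comp3}(2), $u^{-1}*u$ generates an sd-subgroup $T$ of $N_{\overline G_1}(W)/C_{\overline G_1}(W)$. Each element of $T$ is a product of $4n$ realizations of $u^{\pm1}$. By the choice of $w$, reduction induces a pro-definable homomorphism from $T$ onto $S(k)$. By compactness, this extends to a definable group containing $T$. So a definable subgroup of $G_1$ maps onto $S(k)$, contradicting Lemma \ref{L:center}(2).
\end{proof}

So $\overline G$ has an invariant open definable sd-subgroup $W$. Let $\overline x$ be a Morley sequence of length $n$ in $W$. By Corollary \ref{C:comp3} and Lemma \ref{L:join}, $W_{\overline x}$ exists, and it contains $[x,k]$ for every generic $x\in W$ and every $k\in\bigcup_iK_i$. The identity
\[[x,k]^{k'}=[x,k']^{-1}\,[x,k]\,[x^k,k'],\]
applied with $x$ and $k$ independent generics, shows that $W_{\overline x}$ is invariant. By Claim \ref{Cl:triv}, $D$ centralizes $W$.

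Let $L=C_{\overline G}(\Phi)$, $G''=C_{\overline G}(L)$ and $Z=G''\cap L$. Then $L$ is open, $G''$ contains the image of $D$, and $Z$ is the center of $G''$ and is open in it. By Lemma \ref{L:center}(1), the centralizer of $\Phi$ in $G''/Z$ is open. But this centralizer is trivial. Indeed, if $xZ$ centralizes $\Phi$, then it centralizes each $K_i$. So the $q_{x,i}$ concentrate on $Z$, where they generate an invariant sd-group. By Claim \ref{Cl:triv}, $x\in L$, and so $x\in Z$.

Hence $d(G''/Z)=0$, and the images of the $K_i$ lie in the Abelian group $Z$. They are therefore compatible in $\overline G$. By Corollary \ref{C:comp3}(3), the $K_i$ are compatible in $G$.
\end{proof}

\section{Double cosets}

We return to the setting of \S\ref{S:lin}, with $\bpi:\hG\to\bS$ as in Lemma \ref{L:fin}. Let $\bS(\Oo)=\prod_iS_i(\Oo_i)$, let $\bT$ be the product of the standard tori, and let $\cB=\bS/\bS(\Oo)$, with base point $o$. By Fact \ref{F:BT}(1), $\bS(\Oo)$ is its own normalizer, so points of $\cB$ can be identified with their stabilizers.

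Let $\tG=G(M)\hG$. Conjugation by an element of $\tG$ permutes the algebraic quotients. By Lemma \ref{L:fin}(1), it acts on $\bS$ as an inner automorphism composed with a \emph{standard} one. By this we mean an automorphism built from a permutation of the factors, isomorphisms of valued fields, and diagram automorphisms. In particular, $\tG$ acts on $\cB$.

\subsection{The stabilizer of a point}

\begin{lem}\label{L:fix}
Finitely many bounded definable sd-subgroups of $\hG$ are compatible if and only if they have a common fixed point in $\cB$.
\end{lem}

\begin{proof}
If they are compatible, they generate a bounded sd-group. Its images have finite type by (S1), so Fact \ref{F:BT}(4) applies.

Conversely, suppose that they fix a point, and let $\Phi$ consist of generating tuples and their inverses. The group generated by $\Phi$ is integral for all algebraic quotients. By Theorem \ref{T:lin}, our groups normalize an open definable sd-subgroup. Its normalizer is tame by Theorem \ref{T:normal}.
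\end{proof}

\begin{lem}\label{L:rigid}
Some $M$-definable sd-subgroup has exactly one fixed point in $\cB$.
\end{lem}

\begin{proof}
For each $i$, choose an $M$-definable sd-group $L_i$ with $\pi_i(L_i)\neq1$. By Fact \ref{F:BT}(4), some $\hG$-conjugate of $L_i$ fixes $o$ and has non-trivial reduction in $S_i(k_i)$. This reduction is connected, so finitely many of its conjugates generate a Zariski dense subgroup. By Lemma \ref{L:fix}, finitely many $\hG$-conjugates of the $L_i$ thus generate a definable sd-group $K_*$ that fixes $o$ and has Zariski dense reduction in every factor. By Fact \ref{F:BT}(2), $o$ is its only fixed point. We still have to bring its parameters down to $M$.

For $B=B_w$, let $\cF_B$ be the family of the sd-groups generated by at most $n$ groups $bL_ib^{-1}$ with $b\in B$. It is an $M$-definable family, and its members lie in one bounded set. By Lemma \ref{L:gen}, we can choose $B$ with $K_*\in\cF_B$. By Fact \ref{F:BT}(5) and Lemma \ref{L:fin}(3), there is $B'=B_{w'}$ such that any member of $\cF_B$ with two fixed points has two fixed points in $B'\cdot o$.

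Consider the following first order property of $K\in\cF_B$: \emph{any two members of $\cF_{B'B}$ that are compatible with $K$ are compatible with each other.} By Lemma \ref{L:fix}, $K_*$ has this property. So some $M$-definable $K\in\cF_B$ has it. If $K$ fixed two distinct points $b\cdot o$ and $b'\cdot o$, with $b,b'\in B'$, then $bK_*b^{-1}$ and $b'K_*b'^{-1}$ would violate the property.
\end{proof}

Let $K_0$ be such a group. After composing $\bpi$ with an inner automorphism, we may assume that its fixed point is $o$. We replace $K_*$ by a conjugate, so that it still fixes $o$. Set
\[P=\{g\in G: K_0\text{ and }gK_0g^{-1}\text{ are compatible}\}.\]

\begin{prop}\label{P:P}
The set $P$ is a tame $M$-definable subgroup, $P\cap\tG$ is the stabilizer of $o$, and $d(P\backslash G/P)=0$.
\end{prop}

\begin{proof}
The set $P$ is $M$-definable by Lemma \ref{L:def}. For $g\in\tG$, the only fixed point of $gK_0g^{-1}$ is $g\cdot o$. So $P\cap\tG$ is the stabilizer of $o$, by Lemma \ref{L:fix}. In particular $P(M)$ is a group, hence so is $P$. The $M$-definable sd-subgroups of $P$ fix $o$, so they are compatible. By saturation of $M$, $P$ is tame.

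Suppose that $d(P\backslash G/P)>0$. Then some sd type $q$ on $G$ has non-realized image in $P\backslash G/P$. By saturation, we may assume that $q$ is definable over a countable subset of $M$, and that $M$ contains a Morley sequence $(g_j)_{j<\omega}$ of $q$ over this subset.

By (S2), the images of the groups $g_jK_0g_j^{-1}$ lie in one bounded subset of $\bS$. By Fact \ref{F:BT}(5) and Lemma \ref{L:fin}(3), their fixed points $g_j\cdot o$ all lie in $B\cdot o$ for some $B=B_w$. So all the $g_j$ lie in $BP$. By Lemma \ref{L:weight}, $q$ concentrates on $BP$.

Let $C$ contain $M$ and all the parameters of $\bpi$. Let $g,g'$ be independent realizations of $q$ over $C$, and write $gP=bP$ and $g'P=b'P$ with $b,b'\in B$. The points $b\cdot o$ and $b'\cdot o$ depend only on $g$ and $g'$. Their Cartan invariants are tuples in the value groups of the $E_i$. An automorphism over $C$ that exchanges $g$ and $g'$ exchanges these tuples, and it preserves the order of each value group. So the tuples are equal, and $b'\in PbP$. Hence $PgP=Pg'P$, a contradiction.
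\end{proof}

\subsection{The semigroup of double cosets}

Let $H\leq P$ be the subgroup given by Proposition \ref{P:tame}, and let $Y=H\backslash G/H$. The fibers of $Y\to P\backslash G/P$ are images of $(P/H)^2$, so $d(Y)=0$ by \eqref{E:fib}. Thus $Y$ is almost $\Gamma$-internal. To remove the word ``almost'', we embed $Y$ in a group. Let $H_1=H\cap\tG$.

\begin{lem}\label{L:H}
\leavevmode
\begin{enumerate}
\item $H_1\leq\hG$, and $\bpi(H\cap B)=\bS(\Oo)$ for some $B=B_w$.
\item If $g\in\tG$ and $h\in H_1$ fixes $g\cdot o$, then $h\in gHg^{-1}$.
\item Two elements of $\tG$ in the same double coset of $H$ are in the same double coset of $H_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By saturation, each element of $H(M)$ lies in an $M$-definable sd-group, hence in $\hG$. If $gb\in H$ with $g\in G(M)$ and $b\in B_w$, then $gb_0\in H(M)$ for some $b_0\in B_w(M)$. So $g\in\hG$, and therefore $H_1\leq\hG$.

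Choose $B_0=B_{w_0}$ with $\bpi(B_0)\supseteq\bS(\Oo)$, and let $W'\leq\bS(\Oo)$ be an sd-group. Lift its generic type to a type $u$ on $B_0$. Then $u$ concentrates on $P$, so $u^{-1}*u$ generates an sd-group $W\leq H$. This group maps onto $W'$ and lies in $(B_0^{-1}B_0)^{2n}$. Now each element of $\bS(\Oo)$ is a product of a bounded number of elements of sd-groups $U_\alpha(y\fo)$ and of images of groups $\fo[y]^\times$ under cocharacters, with $y\in\Oo$. This gives $B$.

(2) We first show that $H_1\cap\ker\bpi$ is normal in $\tG$. Let $z$ lie in this group, and let $K$ be an $M$-definable sd-group. The conjugates $z^k$, for $k\in K$, lie in $\ker\bpi\subseteq P$. Since $P$ is tame, their generic differences generate an sd-subgroup of $H$. As in the proof of Theorem \ref{T:normal}, this subgroup contains $z^{-1}z^k$ for all $k\in K$. So $\hG$ normalizes $H_1\cap\ker\bpi$. So does $P\cap\tG$, and $\tG=\hG(P\cap\tG)$.

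By Fact \ref{F:BT}(2), the stabilizer of $o$ and $g\cdot o$ in $\bS$ is generated by sd-groups of the two kinds used in (1). Their lifts $W$ lie in $P\cap gPg^{-1}$, hence in $H\cap gHg^{-1}$. So $h$ is a product of elements of these lifts and an element of $H_1\cap\ker\bpi$, and all the factors lie in $gHg^{-1}$.

(3) Consider the following statement: for all $g\in G$ and $h\in H$, there is $h'\in H\cap B$ with $hgH=h'gH$. For $g,h$ in $M$ it holds by (1) and (2), taking $h'$ with $\bpi(h')=\bpi(h)$. It is first order over $M$, so it holds in general. If $g,g'\in\tG$ and $g'\in HgH$, we can therefore write $g'=h'gh''$ with $h'\in H_1$ and $h''\in H$. Then $h''\in H_1$ as well.
\end{proof}

\begin{thm}\label{T:main}
The subgroup $H$ is definable and limit stably dominated. The set $Y=H\backslash G/H$ is $\Gamma$-internal. More precisely, it is a definable subsemigroup of a $\Gamma$-internal group, and the product of $HgH$ and $Hg'H$ is a double coset contained in $HgHg'H$.
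\end{thm}

\begin{proof}
The first statement holds by Proposition \ref{P:tame}. Let $\Theta\leq\tG$ consist of the elements that act on $\bS$ as $t\varphi$, with $t\in\bT$ and $\varphi$ standard. Let $\Theta^+$ be the subsemigroup on which $t$ is dominant. We use the convention that a dominant $t$ satisfies $tU^+(\Oo)t^{-1}\subseteq U^+(\Oo)$, where $U^\pm$ are the standard maximal unipotent subgroups. Let $\Theta_0=\Theta\cap H$. Its elements map into $\bT(\Oo)$, so they fix $a\cdot o$ for all $a\in\Theta$. By Lemma \ref{L:H}(2), $\Theta_0$ is normal in $\Theta$.

\begin{claim}\label{Cl:inj}
We have $\tG=H_1\Theta^+H_1$, and $a\mapsto HaH$ induces an injection $\Theta^+/\Theta_0\to Y$.
\end{claim}

\begin{proof}
The first statement follows from the Cartan decomposition and Lemma \ref{L:H}(1). Let $a,a'\in\Theta^+$ have the same image in $Y$. By Lemma \ref{L:H}(3), $a'=hah'$ with $h,h'\in H_1$. By the uniqueness in the Cartan decomposition, $a\cdot o=a'\cdot o=ha\cdot o$. So $h\in aHa^{-1}$ by Lemma \ref{L:H}(2), and $a'\in aH$.
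\end{proof}

Choose $B=B_w$ with $K_*\in\cF_B$, and let $\cF$ be the family of the members of $\cF_B$ that lie in $H$. It is $M$-definable, it is directed by Lemma \ref{L:gen}, and it contains $K_*$. For $g,g'\in G$, let $g\circ g'\in Y$ be the double coset of $gkg'$, where $k$ is generic in a sufficiently large member of $\cF$, provided that this double coset is eventually constant. This is an $M$-definable partial function.

\begin{claim}
If $g\in H_1aH_1$ and $g'\in H_1a'H_1$, with $a,a'\in\Theta^+$, then $g\circ g'=Haa'H$.
\end{claim}

\begin{proof}
Let $k$ be generic in a member of $\cF$ containing $K_*$. Then $Hgkg'H=Hak'a'H$, where $k'=hkh'$ for some fixed $h,h'\in H_1$. The reduction of $k$ is Zariski generic in each factor, so the reduction of $k'$ lies in the big cell. Thus $k'=k_+k_-$ with $k_\pm\in H_1$, where $\bpi(k_+)\in U^+(\Oo)\bT(\Oo)$ and $\bpi(k_-)\in U^-(\Oo)$. Now $k_+$ fixes $a^{-1}\cdot o$ and $k_-$ fixes $a'\cdot o$. By Lemma \ref{L:H}(2), both $ak_+a^{-1}$ and $a'^{-1}k_-a'$ lie in $H$.
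\end{proof}

Since $G(M)\subseteq\tG$, the two claims show that $g\circ g'$ is defined on $M$-points and depends only on their double cosets. So $\circ$ is a definable operation on $Y$. The injection of Claim \ref{Cl:inj} is multiplicative for this operation, and its image contains $Y(M)$. Hence $\circ$ is associative and cancellative on $Y(M)$, and so on $Y$.

Given $a,a'\in\Theta^+$, any sufficiently dominant $t\in\bpi^{-1}(\bT)$ satisfies $a^{-1}t,\,a'^{-1}t\in\Theta^+$. So any two elements of $Y(M)$ have a common right multiple, and hence so do any two elements of $Y$. By Ore's theorem, $Y$ embeds in its group of right fractions $\Lambda$. This group is a definable quotient of $Y^2$, so $d(\Lambda)=0$. Therefore $\Lambda$ is $\Gamma$-internal, and so is $Y$.
\end{proof}

\begin{cor}\label{C:comp}
Every definable group $G$ has a smallest definable normal subgroup with $\Gamma$-internal quotient, and a smallest definable subgroup of finite index.
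\end{cor}

\begin{proof}
Let $f$ be a definable homomorphism from $G$ onto a $\Gamma$-internal group. It is trivial on all sd-subgroups, hence on $H$. So it induces a homomorphism of semigroups on $Y$, which extends to a definable homomorphism on $\Lambda$. The kernel of this extension determines the kernel of $f$. Both statements now follow from the descending chain condition for definable subgroups of the $o$-minimal group $\Lambda$.
\end{proof}

\end{document}
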